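\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\H{\mathbb{H}}
\def\E{\mathbb{E}} \def\L{\mathbb{L}} \def\P{\mathbb{P}}
\def\gg{\mathfrak{g}} \def\gk{\mathfrak{k}} \def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}} \def\gu{\mathfrak{u}} \def\gX{\mathfrak{X}}
\def\cA{\mathcal{A}} \def\cE{\mathcal{E}} \def\cF{\mathcal{F}} \def\cG{\mathcal{G}}
\def\cL{\mathcal{L}} \def\cO{\mathcal{O}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}}
\def\cV{\mathcal{V}} \def\cZ{\mathcal{Z}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
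\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Vector Bundles and Cohomology of Flag Domains\\
in Finite and Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an open orbit of a real form $G_0$ on a complex flag manifold
$\cZ=G/Q$, and let $\Phi$ be the homotopy fiber of $D\hookrightarrow\cZ$.
The normal bundle of the base cycle determines an integer $c$. We prove that
$H^*(D;\E)\cong H^*(\cZ;\E)\otimes H^*(\Phi;\C)$ in degrees $<c$, for every
vector bundle $\E$ on $\cZ$, and that analytic subvarieties of codimension
$<c$ in $D$ are algebraic. When $c\geqq2$ we show that holomorphic vector
bundles on $D$, and more generally reflexive sheaves, are classified by
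algebraic sheaves on $\cZ$ with an action of $\pi_1(\Phi)$. It follows that
every holomorphic vector bundle on a quotient $\Gamma\backslash D$, with
$\Gamma$ Zariski dense, is built from homogeneous and flat bundles. For the
direct limit groups of infinite real rank, $c$ is infinite outside an explicit
class of hermitian cases. There we obtain the cohomology in all degrees, and
we show that every holomorphic vector bundle on $D$ is an explicit twist of an
algebraic vector bundle on $\cZ$.
\end{abstract}

\section{Introduction.}\label{sec1}

This paper is about holomorphic vector bundles on flag domains and their
cohomology. A flag domain is an open orbit $D$ of a real form $G_0$ on a
complex flag manifold $\cZ=G/Q$. It contains a distinguished compact complex
submanifold $Y$, the base cycle. The space of translates of $Y$ was introduced
as a tool for the cohomology of $D$ and of its discrete quotients
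(\cite{WW1977}, \cite{FHW}). In finite dimensions that theory centers on
negative homogeneous bundles and on the degree $\dim Y$, where one finds the
discrete series. Wolf \cite{W2016} began its extension to direct limit groups
and described their cycle spaces in the hermitian cases. In his setting $Y$
usually has infinite dimension. The classical degree has disappeared, and one
has to ask what function theory remains on $D$.
\smallskip

We answer that question for all flag domains of $SL(\infty;\R)$,
$SL(\infty;\H)$, $SO(\infty,\infty)$ and $Sp(\infty,\infty)$, and for those of
$SU(\infty,\infty)$, $Sp(\infty;\R)$ and $SO^*(\infty)$ outside an explicit
exceptional class. The answer is that $D$ behaves like the product of the
algebraic variety $\cZ$ with a topological space, the homotopy fiber $\Phi$ of
$D\hookrightarrow\cZ$. It comes from finite dimensional theorems, valid for
all semisimple groups, which apply in particular to period domains and their
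arithmetic quotients.
\smallskip

Continuation from a neighborhood of a subvariety of a homogeneous space has a
long history (\cite{C1969}, \cite{R1969}, \cite{B1970}, \cite{O1973},
\cite{So1979}, \cite{Fa1981}). We take two ideas from it. One is Barth's
device of moving a concave neighborhood by the group. The other, developed by
Barth and Ogus for projective space, is to compare coherent cohomology with de
Rham cohomology. The classical theorems on higher cohomology concern
projective space or subvarieties of small codimension. Base cycles usually
have large codimension, Lefschetz theorems fail for them, and $\Phi$ records
the failure. For flag domains, Koll\'ar \cite{K2015} treats sections, which is
degree $0$. Concavity along the base cycle is studied in \cite{HHS} and
\cite{HS}. Griffiths, Robles and Toledo \cite{GRT} prove that quotients of
nonclassical flag domains are not algebraic, and Liu and Shen \cite{LS} study
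line bundles in that setting.
\smallskip

Section \ref{sec2} fixes notation, defines the concavity index $c=c(D)$, and
states the continuation theorems that we quote. In Section \ref{sec3} we show
that analytic objects near one cycle can be carried along any family of
cycles, including families that leave $D$.
\smallskip

In Section \ref{sec4} we prove a Bott--Borel--Weil theorem for flag domains
(Theorem \ref{coh}). For every holomorphic vector bundle $\E$ on $\cZ$,
$$
H^k(D;\E)\;\cong\;\bigoplus_{i+j=k}H^i(\cZ;\E)\otimes H^j(\Phi;\C)
\qquad\text{for }k<c.
$$

In Section \ref{sec5} we show that subvarieties of codimension $<c$ are
algebraic. For $c\geqq2$ we show that the reflexive sheaves on $D$ form a
category equivalent to that of the reflexive algebraic sheaves on $\cZ$ with
an action of $\pi_1(\Phi)$ (Theorem \ref{bundles}). That can fail for $c=1$.
As a consequence we describe all holomorphic vector bundles on
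$\Gamma\backslash D$, compact or not, for Zariski dense $\Gamma$
(Theorem \ref{quot}).
\smallskip

In Section \ref{sec6} we pass to direct limits. The index becomes infinite,
the reflexive sheaves become locally free, and the results hold in every
degree (Theorem \ref{main}). For direct limit groups of finite real rank, and
in the exceptional hermitian cases, we obtain only the range given by the
finite dimensional theorems.

\section{Basics.}\label{sec2}

All groups and manifolds are finite dimensional until Section \ref{sec6}.

\subsection{Flag Domains and Cycles.}

Let $G$ be a connected simply connected complex semisimple Lie group and $G_0$
a connected real form. Fix a Cartan involution $\theta$, with maximal compact
subgroup $K_0\subset G_0$, complexification $K$, and decomposition
$\gg=\gk+\gp$. Let $D$ be an open $G_0$--orbit on $\cZ=G/Q$. By \cite{W1969},
exactly one $K_0$--orbit $Y\subset D$ is complex. It is a flag manifold of
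$K$. We take the base point $1Q$ in $Y$. Then $Q$ contains a $\theta$--stable
Borel subgroup, and in it a $\theta$--stable Cartan subgroup defined over
$\R$. So $G_0\cap Q$ has a $\theta$--stable Levi factor, and $K_0\cap Q$ is
maximal compact in $G_0\cap Q$. In the double fibration
\begin{equation}\label{df}
D\;\overset{\mu}{\longleftarrow}\;\gX=G_0/(K_0\cap Q)\;
\overset{\nu}{\longrightarrow}\;G_0/K_0
\end{equation}
the fibers of $\mu$ are therefore euclidean spaces, and $\mu$ identifies the
fiber of $\nu$ over $gK_0$ with the cycle $gY$. In particular
$Y\hookrightarrow D$ is a homotopy equivalence and $D$ is simply connected.
\smallskip

Let $\Phi$ be the homotopy fiber of $D\hookrightarrow\cZ$, and let
$\widetilde D$ be the inverse image of $D$ in $G$. Since
$\pi_1(G)=\pi_2(G)=0$ we have $\pi_1(Q)=H_2(\cZ;\Z)$, and
\begin{equation}\label{Pi}
\Pi:=H_2(\cZ;\Z)/\im H_2(D;\Z)=\pi_1(\Phi)=\pi_1(\widetilde D)
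\end{equation}
is a finitely generated abelian group. Suppose that $G_0\cap Q$ is compact, as
it is for period domains. If $G_u\supset K_0$ is the compact real form, then
$Y$ is a fiber of $\cZ\to G_u/K_0$. So in that case
\begin{equation}\label{loop}
\Phi\simeq\Omega(G_u/K_0),\text{ the loop space of the compact dual of }G_0/K_0.
\end{equation}

\subsection{The Concavity Index.}

Let $N$ be the normal bundle of $Y$ in $\cZ$. The Killing form identifies
$N_y^*$ with $\gu_y\cap\gp$, where $\gu_y$ is the nilradical of the isotropy
subalgebra at $y$.

\begin{definition}
For $0\ne\xi\in\gp$ let $Y_\xi=\{y\in Y\mid\xi\in\gu_y\}$. The
{\bf concavity index} $c=c(D)$ is the least codimension in $Y$ of a nonempty
$Y_\xi$. \hfill$\diamondsuit$
\end{definition}

Thus $\dim Y-c$ is the ampleness of $N$ in the sense of Sommese, which is
computed in \cite{HS}. If $D=\cZ$ we put $c=\infty$; our comparison theorems
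are then trivial, so in the proofs we assume $D\ne\cZ$.

\begin{example}\label{wt2}
Let $D=SO(2p,q)/(U(p)\times SO(q))$ be the period domain of weight $2$ with
$h^{2,0}=p\geqq2$ and $h^{1,1}=q\geqq3$. Then $Y$ is one family of maximal
isotropic subspaces $F\subset\C^{2p}$, and $N^*_F=F\otimes\C^q$. The largest
$Y_\xi$ have the form $\{F\mid v\in F\}$, so $c=p-1$. The bundle $\det F$
generates the Picard group of $\cZ$ and is the square of a generator on $Y$,
so $\Pi=\Z/2$. \hfill$\diamondsuit$
\end{example}

\subsection{Continuation Theorems.}

We quote three classical results. The first is due to Andreotti and Grauert
\cite{AG}; see also \cite[\S15]{HL}.

\begin{theorem}\label{AG}
Let $T$ be a complex manifold and $\varphi:T\to[0,s)$ a proper continuous
function. Suppose that, where $\varphi>0$, the function $1/\varphi$ is smooth
and its Levi form has at least $c+1$ positive eigenvalues. If $\E$ is a
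holomorphic vector bundle on $T$, $k<c$ and $0<r<s$, then restriction
$H^k(T;\E)\to H^k(\{\varphi<r\};\E)$ is an isomorphism of finite dimensional
spaces.
\end{theorem}

Let $\Delta'\Subset\Delta$ be concentric polydiscs in $\C^c$ and
$\Sigma=\Delta\setminus\overline{\Delta'}$. Let $B$ be a polydisc in $\C^m$
and $B'$ a nonempty open subset. The set
$(B\times\Sigma)\cup(B'\times\Delta)$ is a {\bf Hartogs figure}.

\begin{theorem}\label{RS}
{\rm (a) (Rothstein; see \cite{Siu1974}.)} A closed analytic subset of pure
codimension $d<c$ in the Hartogs figure extends to one in $B\times\Delta$.

{\rm (b) (Siu \cite{Siu1971}, \cite{Siu1974}.)} Let $c\geqq2$ and let $\cE$ be
a reflexive coherent sheaf on the Hartogs figure. Then $\cE|_{B\times\Sigma}$
extends to a reflexive coherent sheaf on $B\times\Delta$.
\end{theorem}

In (b), Siu's gap condition $\cE^{[m]}=\cE$ holds because sections of a
reflexive sheaf extend across codimension $2$, and one replaces his extension
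by its double dual.

\section{Transport Along Families of Cycles.}\label{sec3}

We first construct concave tubes around $Y$. Then we move them by $G$.

\subsection{Concave Tubes.}

The following is Sommese's convexity theorem \cite{So1983}; for the first step
see also \cite{M2013}. We include a proof of the form that we need.

\begin{lemma}\label{tubes}
There is a continuous function $\varphi\geqq0$ near $Y$, with zero set $Y$,
which is smooth and without critical points off $Y$, and such that the Levi
form of $1/\varphi$ has at least $c+1$ positive eigenvalues off $Y$.
\end{lemma}

\begin{proof}
Let $\P$ be the bundle of lines in $N^*$. The fibers of the natural map
$f:\P\to\P(\gp)$ are the $Y_\xi$, of dimension at most $a=\dim Y-c$. Let
$\omega=dd^c\log|\xi|^2\geqq0$ be the pullback of the Fubini--Study form. Call
a smooth real function $\psi$ on $\P$ {\it good} at a point if, for large $C$,
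the form $C\omega+dd^c\psi$ has at least $\dim\P-a$ positive eigenvalues
there. This is an open condition, and $C$ can be chosen locally constant.
\smallskip

Choose closed subvarieties $\emptyset=X_0\subset\dots\subset X_l=\P$ such that
$X_j\setminus X_{j-1}$ is smooth and the restriction of $f$ to it has locally
constant rank. Let $\psi_j$ be a sum of squared absolute values of local
generators of the ideal of $X_j$, patched by a partition of unity. Then
$dd^c\psi_j\geqq0$ at the points of $X_j$. At a point of
$X_j\setminus X_{j-1}$, the kernel of $\omega+dd^c\psi_j$ is that of
$d(f|_{X_j})$, so it has dimension at most $a$. Suppose that $\psi$ is good on
an open set $U\supset X_{j-1}$. Then $\psi+C'\psi_j$ is good on $X_j\cap U$
for all $C'\geqq0$, and on the compact set $X_j\setminus U$ for large $C'$. By
induction some $\psi$ is good everywhere. For small $\varepsilon>0$ the
function $h^*(\xi)=|\xi|^2e^{\varepsilon\psi}$ on $N^*\setminus0$ has positive
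definite real Hessian on the fibers, and $dd^c\log h^*$ has at least
$\dim\P-a$ positive eigenvalues.
\smallskip

Let $h(w)=\max_\xi|\xi(w)|^2/h^*(\xi)$. This is a smooth function on
$N\setminus0$. Fix $0\ne w\in N$ and coordinates $y$ on $Y$ centered at its
base point. Choose holomorphic linear fiber coordinates $\xi_0,\xi_1,\dots$ on
$N^*$, that is, local sections of $N$, with $\xi_0(0)=w$. Put
$\zeta_j=\xi_j/\xi_0$ and $u(y,\zeta)=\log(h^*/|\xi_0|^2)$. By convexity
$u(0,\cdot)$ has a unique minimum, which is nondegenerate, and we may put it
at $\zeta=0$. We now normalize the Taylor expansion of $u$. Substitutions
$\xi_j\mapsto\xi_j+\ell_j(y)\xi_0$, with $\ell_j$ linear, remove the terms
$y\bar\zeta$ and their conjugates. A substitution
$\xi_0\mapsto\xi_0+\sum\ell'_j(y)\xi_j$ removes the terms $y\zeta$ and their
conjugates. Multiplying all the coordinates by $e^{p(y)}$, with $p$
holomorphic, removes the pluriharmonic terms in $y$ and only rescales $w$. Now
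$u=H(y)+S(\zeta)+O(3)$, where $H$ is hermitian and $S$ is a positive definite
real quadratic form. So $H$ has at least $\dim Y-a=c$ positive eigenvalues.
Since $\log h(\xi_0(y))=-\min_\zeta u(y,\zeta)$,
$$
1/h(e^t\xi_0(y))=\exp\bigl(-2\,{\rm Re}\,t+H(y)+O(|y|^3)\bigr).
$$
Thus the Levi form of $1/h$ has at least $c+1$ positive eigenvalues at $w$.
\smallskip

Transfer $h$ to a function $\varphi$ near $Y$ by a smooth tubular
neighborhood. In holomorphic coordinates $(y,w)$ with $Y=\{w=0\}$, we have
$t^{-2}\varphi(y,tw)\to h(y,w)$ in $C^2$ near $|w|=1$ as $t\downarrow0$. The
rescaling is holomorphic and our conditions are open, so they hold for
$\varphi$ close to $Y$.
\end{proof}

Write $T_r=\{\varphi<r\}$, always for small $r>0$. These tubes are connected.
For $U$ open in $\cZ$, let $\cR(U)$ be the category of reflexive coherent
analytic sheaves on $U$. Let $\cS^d(U)$ be the set of closed analytic subsets
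of pure codimension $d$, including the empty set. In this section
$$
\cA\text{ denotes either }\cS^d\text{ with }0<d<c,\text{ or }\cR
\text{ with }c\geqq2,
$$
and an equivalence of sets means a bijection.

\begin{lemma}\label{grow}
If $r<s$ then restriction $\cA(T_s)\to\cA(T_r)$ is an equivalence.
\end{lemma}

\begin{proof}
We first show that restriction to $T_r$ is an equivalence on germs at a point
$x\in\partial T_r$. The Levi form of $\varphi$ has at least $c$ negative
eigenvalues on the complex tangent space to $\partial T_r$. So there are
holomorphic coordinates $(b,w)\in\C^m\times\C^c$, centered at $x$, with
$\varphi(0,w)=r-|w|^2+O(|w|^3)$ and
$\partial\varphi/\partial\,{\rm Re}\,b_1>0$. Choose $\Delta$ small, $\Delta'$
much smaller, and then $B$ small. Then $-\varphi$ is strictly convex on each
slice $\{b\}\times\Delta$, each slice has a compact level surface of $\varphi$
that surrounds $\overline{\Delta'}$, and $W=T_r\cap(B\times\Delta)$ is
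connected and contains a Hartogs figure.
\smallskip

Let $\cA=\cS^d$. Every irreducible subvariety of codimension $d$, in $W$ or in
$B\times\Delta$, meets $B\times\Sigma$. For otherwise $-\varphi$ would attain
a maximum on one of its slices, and these have positive dimension. So elements
of $\cS^d(W)$ and $\cS^d(B\times\Delta)$ are determined on $B\times\Sigma$,
and Theorem \ref{RS}(a) gives the assertion.
\smallskip

Let $\cA=\cR$. A reflexive sheaf is locally the kernel of a map of free
sheaves, so Hartogs' theorem and the identity theorem apply to its sections.
Applied to the reflexive sheaves $\mathcal{H}om$, this shows that restriction
is fully faithful. Given $\cE$ on $W$, Theorem \ref{RS}(b) provides $\cE'$ on
$B\times\Delta$ and an isomorphism $\cE\cong\cE'$ on $B\times\Sigma$. Consider
germs along a fixed slice. By Hartogs' theorem in $c\geqq2$ variables with
parameter $b$, the isomorphism and its inverse continue inward across the
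strictly convex level surfaces of $\varphi$, until they are defined along the
whole slice of $W$. These slices are connected, so the continuations for
different $b$ agree. Thus $\cE\cong\cE'|_W$.
\smallskip

Since $\partial T_r$ is compact, objects and morphisms on $T_r$ now extend,
with unique germ, to some larger tube. Compatible extensions glue over an
increasing union of tubes. So the set of radii to which a given morphism
extends is open and closed in $[r,s]$, and then the same holds for objects.
\end{proof}

\subsection{Moving the Tubes.}

We extend $\cA$ to manifolds $X$ with a continuous map $f:X\to\cZ$. Let
$\cS^d(X)$ be the set of sections of the sheaf $f^{-1}\cS^d$. Let $\cR(X)$ be
the category of $f^{-1}\cO_\cZ$--modules that are locally of the form
$f^{-1}\cE$, with $\cE$ reflexive on an open subset of $\cZ$. Here $f^{-1}$ is
the topological inverse image. We use three facts from sheaf theory.
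\smallskip

(S1) The value of $\cA$ on a compact submanifold is the direct limit of its
values on the neighborhoods. For $\cR$ this follows from finite presentation
and finite gluing.
\smallskip

(S2) Let $X'\to X$ be a fiber bundle with connected fibers. Then
$\cS^d(X)=\cS^d(X')$. An object of $\cR(X')$ is locally an inverse image from
$X$, so it has monodromy along the fibers. Inverse image identifies $\cR(X)$
with the full subcategory on which that monodromy is trivial. If the fibers
are euclidean spaces then inverse image also preserves sheaf cohomology. See
\cite[\S2.7]{KS}.
\smallskip

(S3) For a locally constant sheaf of sets, or stack of categories, on a
connected manifold $M$ with $\pi_1(M)=\pi_2(M)=0$, restriction from global
sections to a stalk is an equivalence \cite{PW}. Indeed morphisms and
isomorphism classes have no monodromy, and the remaining obstruction to gluing
an object lies in $H^2(M)$ with constant coefficients.

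\begin{proposition}\label{transport}
{\rm (a)} If $\E$ is a holomorphic vector bundle on $D$ and $k<c$, then
$H^k(D;\E)$ is finite dimensional.

{\rm (b)} Map $G\times D$ to $\cZ$ by the action. Then restriction to
$\{1\}\times D$ is an equivalence $\cA(G\times D)\to\cA(D)$.
\end{proposition}

\begin{proof}
Fix $r_1<r_2<r_3<r_4$ with $T_{r_4}\subset D$. For $g$ near $1$ in $G$,
$$
gT_{r_1}\subset T_{r_2}\subset gT_{r_3}\subset T_{r_4}.
$$
These inclusions give three restriction maps. By Lemma \ref{grow} both
composites of two consecutive ones are equivalences, so all three are
equivalences. By (S1) and Lemma \ref{grow} again,
\begin{equation}\label{const}
\cA(T_{r_2})\to\cA(gY)\text{ is an equivalence for all $g$ near $1$.}
\end{equation}
By Theorem \ref{AG} the same argument applies to $H^k(\,\cdot\,;\E)$ for
$k<c$, where the value on $gY$ means the direct limit over its neighborhoods.
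\smallskip

The map $\nu$ of (\ref{df}) is proper. So for $k<c$ the sheaf
$R^k\nu_*\mu^{-1}\cO(\E)$ is locally constant with finite dimensional stalks.
As $G_0/K_0$ is contractible, (S2) and the Leray spectral sequence identify
$H^k(D;\E)$ with one stalk. That proves (a).
\smallskip

Consider the proper maps $\gX\to G_0/K_0$ and $G\times\gX\to G\times G_0/K_0$.
Their fibers are identified with translates of $Y$. By (S1) and (\ref{const})
the direct images of $\cA$ are locally constant, and (S3) applies to both
bases. So $\cA(\gX)$ and $\cA(G\times\gX)$ both restrict to $\cA(Y)$ by
equivalences. By (S2) they are $\cA(D)$ and $\cA(G\times D)$.
\end{proof}

\section{Cohomology.}\label{sec4}

We first reduce all coefficients to $\cO$, and then we compute $H^*(D;\cO)$.
Call a map of complexes, or of graded spaces, {\bf $k$--connected} if in
cohomology it is bijective in degrees $<k$ and injective in degree $k$.
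Equivalently, its cone has no cohomology in degrees $<k$. We write
$A=\bigoplus A^{p,q}$ for smooth complex differential forms.

\begin{lemma}\label{cup}
For every holomorphic vector bundle $\E$ on $\cZ$, the cup product
$H^*(\cZ;\E)\otimes H^{<c}(D;\cO)\to H^*(D;\E)$ is $c$--connected. The action
of $\gg$ on $H^{<c}(D;\cO)$ is trivial.
\end{lemma}

\begin{proof}
Let $Q$ contain the negative Borel subgroup. Let $\E_\beta$ be the homogeneous
bundle whose fiber is the irreducible $Q$--module of highest weight $\beta$.
The center of the enveloping algebra acts on the sheaf $\cO(\E_\beta)$, hence
on $H^*(D;\E_\beta)$, by the infinitesimal character $\beta+\rho$. The Casimir
element acts by $|\beta|^2+2\langle\beta,\rho\rangle$. Let $k<c$. Then
$H^k(D;\cO)$ is finite dimensional with Casimir eigenvalue $0$, so it is a
trivial $\gg$--module.
\smallskip

Let $\L=\E_\lambda$ be an ample line bundle and $V=H^0(\cZ;\L)$. The finite
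dimensional module $H^k(D;\L)$ has the infinitesimal character of $V$, so
$$
H^k(D;\L)=V\otimes H^k(D;V^*\otimes\L)^\gg .
$$
The composition factors of $V^*\otimes\L$ are bundles $\E_\beta$ with $\beta$
a sum of positive roots. The weight $\beta=0$ occurs once, as the tautological
subbundle $\cO$. On the other factors the Casimir eigenvalue is positive. So
$\cO$ is a direct summand as a sheaf of $\gg$--modules, and
$H^k(D;V^*\otimes\L)^\gg=H^k(D;\cO)$. Since $\L$ has no higher cohomology on
$\cZ$, that proves the lemma for $\L$.
\smallskip

Choose forms that represent a basis of $H^{<c}(D;\cO)$. They define a chain
map $A^{0,*}(\cZ;\E)\otimes H^{<c}(D;\cO)\to A^{0,*}(D;\E)$, whose cone
$C(\E)$ is an exact functor of $\E$. Every $\E$ fits into an exact sequence of
vector bundles $0\to\E\to\L^{\oplus l}\to\E'\to0$ with $\L$ ample. So for
$k<c$, $H^{k-1}C(\E')$ maps onto $H^kC(\E)$. By induction on $k$ the latter
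vanishes for all $\E$.
\end{proof}

\begin{theorem}\label{coh}
There is a ring homomorphism $\chi:H^*(\Phi;\C)\to H^*(D;\cO)$, natural for
holomorphic maps of pairs $(\cZ,D)$, with the following property. If $\E$ is a
holomorphic vector bundle on $\cZ$ and $k<c$, then
$e\otimes\phi\mapsto e|_D\cup\chi(\phi)$ is an isomorphism
$$
\bigoplus_{i+j=k}H^i(\cZ;\E)\otimes H^j(\Phi;\C)\;\cong\;H^k(D;\E).
$$
If $\E$ is homogeneous then this is $\gg$--equivariant, with trivial action on
$H^*(\Phi;\C)$.
\end{theorem}

\begin{proof}
Choose a relative Sullivan model $A(\cZ)\to P\to A(D)$ of the restriction map.
So $P\to A(D)$ is a quasi--isomorphism and $P$ is semifree over $A(\cZ)$. For
a differential graded $A(\cZ)$--module $M$ put $P_M=M\otimes_{A(\cZ)}P$. This
functor is exact and preserves quasi--isomorphisms. Let $A(\cZ)$ act on $\C$
by evaluation at the base point. As $\cZ$ is compact and simply connected,
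$H^*(P_\C)=H^*(\Phi;\C)$; see \cite[\S\S6, 14, 15]{FHT}.
\smallskip

Let $A'$ be the quotient algebra $A^{0,*}(\cZ)$ of $A(\cZ)$. Since
$H^*(\cZ;\cO)=\C$, evaluation $A'\to\C$ is a quasi--isomorphism. So
$H^*(P_{A'})=H^*(\Phi;\C)$, and the algebra map $P_{A'}\to A^{0,*}(D)$ defines
$\chi$. It is natural because it is the multiplication map on
${\rm Tor}^{A(\cZ)}(A',A(D))$. For $M=A^{0,*}(\cZ;\E)$ the map
$M\otimes_\C A'\to M$ is a quasi--isomorphism, hence so is
$M\otimes_\C P_{A'}\to P_M$. Thus $P_M\to A^{0,*}(D;\E)$ induces the map of
the theorem.
\smallskip

By Lemma \ref{cup} it remains to show that $\chi$ is $c$--connected. It is
$0$--connected. Suppose that it is $k$--connected, with $k<c$. Filter $A(D)$
by $F^p=\bigoplus_{p'\geqq p}A^{p',*}$, and filter $P$ by the $P_{F^pA(\cZ)}$.
On the $p$th graded pieces, $P\to A(D)$ induces
$$
H^*(\cZ;\Omega^p)\otimes H^*(\Phi;\C)\overset{1\otimes\chi}{\longrightarrow}
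H^*(\cZ;\Omega^p)\otimes H^*(D;\cO)\longrightarrow H^*(D;\Omega^p),
$$
with degrees raised by $p$. Let $p\geqq1$. Then $H^0(\cZ;\Omega^p)=0$, so the
first arrow is $(k+1)$--connected, and the second is $c$--connected by Lemma
\ref{cup}. After the shift the composite is $(k+2)$--connected. Hence so is
the map on $F^1$. The whole map $P\to A(D)$ has acyclic cone, so the map on
$F^0/F^1$ is $(k+1)$--connected. That map induces $\chi$, and the induction is
complete.
\end{proof}

For irreducible homogeneous $\E$, Bott's theorem says that $H^*(\cZ;\E)$ is
zero or is one irreducible module $V$ in one degree $\ell$. For $k<c$, then,
$H^k(D;\E)$ is zero in the first case and $V\otimes H^{k-\ell}(\Phi;\C)$ in
the second.

\section{Subvarieties and Vector Bundles.}\label{sec5}

The action map $G\times D\to\cZ$ is $G$--equivariant, so it is a fiber bundle.
Its fiber over the base point is
$\{(g^{-1},gQ)\mid g\in\widetilde D\}\cong\widetilde D$, which is connected
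with fundamental group $\Pi$. We now descend along this map.

\subsection{Algebraicity and Monodromy.}

Proposition \ref{transport}(b), (S2) and Chow's theorem give

\begin{theorem}\label{chow}
Let $0<d<c$. Then $S\mapsto S\cap D$ is a bijection from the closed algebraic
subsets of pure codimension $d$ in $\cZ$ onto the closed analytic subsets of
pure codimension $d$ in $D$. In particular a nonempty algebraic subset of
$\cZ$ that misses $D$ has codimension at least $c$.
\end{theorem}

Now let $c\geqq2$. By Proposition \ref{transport}(b), a reflexive sheaf $\cE$
on $D$ has a unique extension to an object of $\cR(G\times D)$. Since $\Pi$ is
abelian and $\cZ$ is simply connected, monodromy along the fibers defines an
action of $\Pi$ by automorphisms of that object. Its restriction to
$\{1\}\times D$ is the {\bf monodromy} of $\cE$. It commutes with all
morphisms. By (S2) and Serre's GAGA theorem on $\cZ$ we have

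\begin{lemma}\label{trivmon}
Restriction is an equivalence from the reflexive algebraic sheaves on $\cZ$ to
the reflexive sheaves on $D$ with trivial monodromy.
\end{lemma}

\subsection{Twists.}

All monodromy can be removed by an explicit twist. Let $\widetilde G_0$ be the
universal cover of $G_0$. Let $R$ be a finite dimensional commutative
$\C$--algebra, and let $\lambda:H_2(\cZ;\Z)\to R$ be an additive map such that
$e^\lambda$ factors through $\Pi$.

\begin{lemma}\label{twist}
There is a $\widetilde G_0$--homogeneous invertible $\cO_D\otimes R$--module
$\cL_\lambda$, with inverse $\cL_{-\lambda}$, compatible with change of $R$,
and with the following property. If $R$ acts on a reflexive sheaf $\cE$ on
$D$, then the monodromy of $\cE\otimes_R\cL_\lambda$ is that of $\cE$
multiplied by $e^\lambda$.
\end{lemma}

\begin{proof}
The group $H_2(\cZ;\Z)=\pi_1(Q)$ is the kernel of the exponential map of the
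torus $Q/[Q,Q]$. So $\lambda$ extends to a Lie algebra homomorphism
$\gq\to R$. Let $\cO_\lambda$ be the sheaf of holomorphic $R$--valued
functions $f$ on $G$ with $\xi f=-\lambda(\xi)f$ for the left invariant vector
fields $\xi\in\gq$. It is an object of $\cR(G)$, with monodromy $e^{-\lambda}$
along the cosets $gQ$. Let $\cV$ be the local system of free $R$--modules of
rank $1$ on $\widetilde D$, trivialized at $1$, with monodromy $e^\lambda$.
Then $\cO_\lambda\otimes_R\cV$ descends from $\widetilde D$ to a sheaf
$\cL_\lambda$ on $D$. The group $\widetilde G_0$ acts on both factors.
\smallskip

Let $m:G\times\widetilde D\to G$ be multiplication. Then
$m^{-1}\cO_\lambda\otimes_R{\rm pr}_2^{-1}\cV$ descends to $G\times D$ and
extends $\cL_\lambda$. The fiber of the action map lifts to
$\{(g^{-1},g)\mid g\in\widetilde D\}$, where $m$ is constant. So the monodromy
is that of $\cV$. The action of $R$ on $\cE$ extends to $G\times D$ by
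Proposition \ref{transport}(b), and the tensor product of the two extensions
extends $\cE\otimes_R\cL_\lambda$.
\end{proof}

For each character $\alpha:\Pi\to\C^\times$ fix an additive map
$\lambda_\alpha:H_2(\cZ;\Z)\to\C$ with $e^{\lambda_\alpha}=\alpha$, taking
$\lambda_1=0$. Let $\sigma$ be an action of $\Pi$ on a reflexive sheaf on
$\cZ$ or on $D$. Holomorphic functions there are constant (Theorem \ref{coh}),
so each $\sigma(\gamma)$ has constant characteristic polynomial. Thus
$\sigma(\Pi)$ generates a finite dimensional commutative algebra $R$. Define
$\log\sigma:H_2(\cZ;\Z)\to R$ to be $\lambda_\alpha+\log(\alpha^{-1}\sigma)$
on the generalized eigenspace for $\alpha$, using the finite series for the
logarithm of a unipotent operator.

\begin{theorem}\label{bundles}
Let $c(D)\geqq2$. Consider the category of pairs $(\cG,\sigma)$, where $\cG$
is a reflexive algebraic sheaf on $\cZ$ and $\sigma$ is an action of $\Pi$ by
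automorphisms of $\cG$. Then
$$
\Theta(\cG,\sigma)=\cG|_D\otimes_R\cL_{\log\sigma}
$$
is an equivalence onto the category of reflexive coherent analytic sheaves on
$D$. The holomorphic vector bundles on $D$ correspond to the pairs for which
$\cG$ is locally free on $D$.
\end{theorem}

\begin{proof}
A morphism of pairs commutes with $\log\sigma$, so $\Theta$ is a functor. By
Lemmas \ref{trivmon} and \ref{twist} the monodromy of $\Theta(\cG,\sigma)$ is
$\sigma$. Conversely let $\cE$ have monodromy $\sigma$. Then
$\cE\otimes_R\cL_{-\log\sigma}$ has trivial monodromy and still carries the
action $\sigma$. By Lemma \ref{trivmon} it is the restriction of a unique pair
$(\cG,\sigma)$. This is functorial because monodromy commutes with morphisms,
and the two constructions are mutually inverse. The last assertion holds
because $\Theta(\cG,\sigma)$ is locally isomorphic to $\cG|_D$.
\end{proof}

\begin{example}
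For the period domains of Example \ref{wt2} with $h^{2,0}\geqq3$, every
holomorphic vector bundle has the form
$\cG_0|_D\oplus\bigl(\cG_1|_D\otimes(\det F)^{1/2}\bigr)$ with $\cG_0$ and
$\cG_1$ algebraic. \hfill$\diamondsuit$
\end{example}

\begin{remark}
Theorem \ref{bundles} implies that every holomorphic line bundle on $D$ is
$\widetilde G_0$--homogeneous. The nonclassical flag domain of $SU(2,1)$ has
$c=1$, and it carries line bundles whose isomorphism classes are not invariant
\cite{LS}. So the hypothesis $c\geqq2$ cannot be weakened to $c\geqq1$.
\hfill$\diamondsuit$
\end{remark}

\subsection{Discrete Quotients.}

Let $\Gamma\subset G_0$ act freely and properly discontinuously on $D$, and
let $\widetilde\Gamma$ be its inverse image in $\widetilde G_0$. Suppose that
$\E$ is an irreducible $\widetilde G_0$--homogeneous bundle on $D$, that $M$
is a finite dimensional $\widetilde\Gamma$--module, and that the action on
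$\E\otimes M$ factors through $\Gamma$. We call the resulting bundle on
$\Gamma\backslash D$ {\bf automorphic}.

\begin{theorem}\label{quot}
Suppose that $\Gamma$ is Zariski dense in $G$, and let $X=\Gamma\backslash D$.

{\rm (i)} $X$ has no closed analytic subvariety of codimension $d$ with
$0<d<c$.

{\rm (ii)} If $c\geqq2$ then every reflexive coherent sheaf on $X$ is a vector
bundle, and it has a finite filtration by subbundles with automorphic
quotients.

{\rm (iii)} If $\Gamma$ is arithmetic then $H^k(X;\E)$ is finite dimensional
for all $k<c$ and all holomorphic vector bundles $\E$ on $X$.
\end{theorem}

\begin{proof}
For (i), the inverse image of the subvariety in $D$ extends uniquely to an
algebraic subset of $\cZ$. That subset is invariant under $\Gamma$, hence
under $G$, so it is empty. For (iii), use Proposition \ref{transport}(a), the
spectral sequence $H^p(\Gamma;H^q(D;\E))\Rightarrow H^{p+q}(X;\E)$, and the
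fact that arithmetic groups have finite dimensional cohomology with finite
dimensional coefficients \cite{BS}.
\smallskip

For (ii), let $\cE=\Theta(\cG,\sigma)$ be the inverse image on $D$. The
$\cL_\lambda$ are homogeneous, so $\gamma^*(\cG,\sigma)\cong(\cG,\sigma)$ for
all $\gamma\in\Gamma$. The singular set of $\cG$ is then $\Gamma$--invariant,
hence empty. The pairs $(g,\phi)$, where $g\in G$ and
$\phi:(\cG,\sigma)\cong g^*(\cG,\sigma)$, form an algebraic group. Its image
in $G$ is closed and contains $\Gamma$, so it is $G$. The projection splits by
Levi's theorem, since $G$ is semisimple and simply connected. Thus $G$ acts on
$(\cG,\sigma)$, and $\cE$ is a $\widetilde G_0$--homogeneous vector bundle.
\smallskip

Now $\widetilde\Gamma$ acts on $\cE$ in two ways, the given one and the
homogeneous one. They differ by units of the finite dimensional algebra
$\End\cE$. If its radical $J$ is nonzero, then $J\cE$ is a proper nonzero
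homogeneous subbundle stable under both actions, and we use induction on the
rank. If $J=0$ then $\cE=\bigoplus\E_j\otimes M_j$ with
$\End\cE=\prod\End M_j$. The connected group $\widetilde G_0$ acts on this
algebra through $\prod PGL(M_j)$. Lift that action to $\prod SL(M_j)$ and use
it to correct the homogeneous structure, so that $\widetilde G_0$ commutes
with $\End\cE$. Then each $\E_j$ is homogeneous, and the two actions differ by
a homomorphism $\widetilde\Gamma\to\prod GL(M_j)$. Composition series of the
$\E_j$ give the filtration.
\end{proof}

\section{Infinite Dimensional Flag Domains.}\label{sec6}

We use the setting of \cite[Sections 2 and 3]{W2016}. The space $V=\C^\infty$
has a basis $E=\bigcup E_n$, and $G=\varinjlim G_n$ is $SL(\infty;\C)$,
$SO(\infty;\C)$ or $Sp(\infty;\C)$. A generalized flag $\cF$, compatible with
$E$ and isotropic in the last two cases, defines the flag manifold
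$\cZ=\bigcup\cZ_n$. Let $G_0=\varinjlim G_{n,0}$ be one of the real forms of
infinite rank
$$
SL(\infty;\R),\ SL(\infty;\H),\ SO(\infty,\infty),\ Sp(\infty,\infty);
\qquad SU(\infty,\infty),\ Sp(\infty;\R),\ SO^*(\infty).
$$
The last three are of hermitian type. For them $E$ is orthogonal for the
invariant hermitian form, and $V=V_+\oplus V_-$ according to the signs of the
basis vectors. A flag domain is a union $D=\bigcup D_n$, where
$D_n=G_{n,0}(z)$ is open in $\cZ_n$ for all large $n$. In the orthogonal case
we apply the preceding sections to the spin groups.

\begin{definition}
$D$ is {\bf exceptional} if $G_0$ is of hermitian type and some union or
intersection of members of $\cF$ is commensurable with $V_+$ or with $V_-$.
Here two subspaces are commensurable if their intersection has finite
codimension in both. \hfill$\diamondsuit$
\end{definition}

\subsection{Growth of the Index.}

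\begin{proposition}\label{growth}
If $D$ is not exceptional then $c(D_n)\to\infty$.
\end{proposition}

\begin{proof}
We work at level $n$ and drop the subscript. The function $\dim Y_\xi$ is
upper semicontinuous and $K$--invariant on $\P(\gp)$. So it attains its
maximum at a highest weight vector $\xi$. In all seven cases such a $\xi$ has
rank at most $2$ on $V$. Complete isotropic flags by their orthocomplements.
If $y\in Y_\xi$ then $\xi$ maps each member of the flag $y$ into the preceding
one. The largest member $F$ that is killed by $\xi$ therefore satisfies
\begin{equation}\label{cond}
F\subset\ker\xi\quad\text{and}\quad F\cap\im\xi\ne0.
\end{equation}
We bound the codimension of (\ref{cond}) in $Y$ for each member of the flag.
\smallskip

{\it The nonhermitian cases.} Let $r$ be the real rank. The group $K$
preserves a nondegenerate symmetric or antisymmetric form on $V$ for which
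$\ker\xi=(\im\xi)^\perp$. Every member of a flag in $Y$ is isotropic or
coisotropic for that form. For the special linear groups this is because the
flag is fixed by a $\theta$--stable Borel subgroup. So (\ref{cond}) says that
an isotropic space $F'$, equal to $F$ or $F^\perp$, contains some
$0\ne v\in\im\xi$. The orbit $K[v]$ has codimension at most $2$ in $\P(V')$,
where $V'$ is $V$ or one of its $K$--irreducible summands. Here $V'$ is
nondegenerate and $\dim V'\geqq r$. Counting incident pairs in $Y\times K[v]$,
we see that the condition $v\in F'$ has codimension at least
$$
\dim K[v]-\dim\P(F'\cap V')\geqq\tfrac12\dim V'-2.
$$
As $[v]$ varies in at most one parameter, $c\geqq\frac12r-3$.
\smallskip

{\it The hermitian cases.} Members of flags in $Y$ split as $F=F_+\oplus F_-$
with $F_\pm\subset V_\pm$, and $K$ is transitive on each $\P(V_\pm)$ and on
its dual. Up to an exchange of signs, $\xi$ kills $V_+$ and maps $V_-$ into
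$V_+$. The two conditions in (\ref{cond}) then have codimensions at least
$\dim F_-$ and $\dim(V_+/F_+)-1$. So $c\geqq\frac12(\delta_n-1)$, where
$\delta_n$ is the minimum, over the members and the two signs, of
$\dim F_\mp+\dim(V_\pm/F_\pm)$.
\smallskip

These numbers depend only on the signature of $F$, so we may compute them at
$z$. Say $z\in\cZ_{n_0}$. The unions and intersections of members of $\cF$
(and of their orthocomplements) are spanned by subsets $I\subset E$, and these
subsets form a compact family in $2^E$. Comparing signatures gives
$$
\delta_n\geqq\min_{I,\pm}\#\bigl((I\,\triangle\,(E\cap V_\pm))\cap
(E_n\setminus E_{n_0})\bigr).
$$
Each cardinality is continuous in $I$, and by hypothesis it increases to
$\infty$ with $n$. By compactness $\delta_n\to\infty$.
\end{proof}

\subsection{Removing the Singularities.}

The next lemma is a local form of the Babylonian tower theorem, in the spirit
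of Flenner \cite{Fl1985}. Write $x=(x_1,x_2,x_3)$ and $t=(t_1,\dots,t_l)$, and
let $U$ be the punctured spectrum of $\C[[x]]$.

\begin{lemma}\label{tower}
Let $M$ be a finitely generated reflexive $\C[[x,t]]$--module that is locally
free along $U\subset\{t=0\}$. Put $e=\dim H^1(U;\mathcal{E}nd(M|_U))$, which
is finite. If $M$ is not free, then its nonfree locus $S$ has codimension at
most $e+3$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a formal power series ring over $\C$. The ring of formal
functions along $U$ in $\Spec\Lambda[[x]]$ is $\Lambda[[x]]$. A reflexive
module is the kernel of a map of free modules, so it too is equal to its
module of formal sections along $U$. Apply this to $\Hom$. We find:

$(*)$ two reflexive $\Lambda[[x]]$--modules that are formally isomorphic along
$U$ are isomorphic.
\smallskip

The bundle $M|_U$ has a versal formal deformation whose base has embedding
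dimension $e$ \cite{Sch}. So there is a proper ideal $I\subset\C[[t]]$, with
$e$ generators, modulo which the deformation given by $M$ is formally trivial.
If $M|_U$ is trivial then $e=0$, and $M$ is free by $(*)$. So the reflexive
$\C[[x]]$--module $M_0=H^0(U;M|_U)$ is not free.
\smallskip

The set $S$ meets $\{t=0\}$ only at the closed point, so it is finite over
$\Spec\C[[t]]$. Suppose that $\codim S>e+3$. Then the image of $S$ has
dimension less than $l-e\leqq\dim\C[[t]]/I$. Choose a formal arc
$\C[[t]]/I\to\C[[s]]$ whose generic point is outside that image. The double
dual $M'$ of the pullback of $M$ to $\C[[x,s]]$ is free at the prime $(x)$. By
$(*)$, $M'\cong M_0\otimes_{\C[[x]]}\C[[x,s]]$. The localization of
$\C[[x,s]]$ at $(x)$ is faithfully flat over $\C[[x]]$, so $M_0$ is free. That
is a contradiction.
\end{proof}

\subsection{The Structure Theorem.}

A vector bundle on $D$ or $\cZ$ is a compatible system of holomorphic bundles
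of fixed finite rank on the $D_n$ or $\cZ_n$. On $\cZ$ it is automatically
algebraic. A subvariety of codimension $d$ is a system of closed analytic
subsets of pure codimension $d$, for large $n$, compatible under intersection.
We put $H^k(D;\E)=\varprojlim H^k(D_n;\E)$. In our situation these spaces are
finite dimensional for large $n$, so there is no $\varprojlim^1$ term. Let
$\Phi_n$ and $\Pi_n$ correspond to $D_n$, and let $\Pi=\varinjlim\Pi_n$.

\begin{theorem}\label{main}
Let $D$ be a flag domain for one of the seven real forms of infinite rank, and
suppose that it is not exceptional.

{\rm (i)} For every vector bundle $\E$ on $\cZ$ and every $k\geqq0$,
$$
H^k(D;\E)\;\cong\;\bigoplus_{i+j=k}\varprojlim\,
\bigl(H^i(\cZ_n;\E)\otimes H^j(\Phi_n;\C)\bigr).
$$
If $\E$ is homogeneous then $G_0$ acts through the first factors, and its
action extends to $G$.

{\rm (ii)} Every subvariety of finite codimension in $D$ is the intersection
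of $D$ with a unique algebraic subvariety of the same codimension in $\cZ$.

{\rm (iii)} The functor $\Theta$ is an equivalence from the algebraic vector
bundles on $\cZ$ with an action of $\Pi$ onto the holomorphic vector bundles
on $D$.
\end{theorem}

\begin{proof}
Statement (i) follows from Proposition \ref{growth}, Theorem \ref{coh} and the
naturality of $\chi$. For (ii), Theorem \ref{chow} gives unique extensions
$S_n\subset\cZ_n$ for large $n$. Each component of $S_{n+1}\cap\cZ_n$ has
codimension at most $d$, so it meets $D_n$, and therefore its codimension is
exactly $d$. By uniqueness $S_{n+1}\cap\cZ_n=S_n$.
\smallskip

For (iii), note that $H_2(\cZ;\Z)=\varinjlim H_2(\cZ_n;\Z)$ is free abelian.
Indeed the first Chern classes of the successive quotients of the flag embed
it in a direct sum of copies of $\Z$. (A two dimensional orthogonal middle
quotient is first split into its isotropic lines.) So every character of $\Pi$
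has a logarithm $\lambda_\alpha$ on $H_2(\cZ;\Z)$. With these logarithms, and
with base point $z$, the twists commute with restriction from $D_n$ to $D_m$.
That defines $\Theta$.
\smallskip

Let $(\E_n)$ be a vector bundle on $D$, and let $n\geqq m$ be large. Take the
extension of $\E_n$ to $G_n\times D_n$, restrict it to $G_m\times D_m$, tensor
with $\cO_{\cZ_m}$, and pass to the double dual. The result extends $\E_m$. So
the monodromies are compatible and define an action of $\Pi$. As in Theorem
\ref{bundles}, a twist reduces us to the case where this action is trivial.
Then Lemma \ref{trivmon} gives $\E_n=\cG_n|_{D_n}$ with $\cG_n$ reflexive on
$\cZ_n$, and canonically $\cG_m\cong(\cG_n|_{\cZ_m})^{**}$. It also shows that
morphisms extend uniquely. It remains to prove that $\cG_m$ is locally free
when $c(D_m)\geqq3$.
\smallskip

The singular set $S_n$ of $\cG_n$ misses $D_n$. By Theorem \ref{chow} it has
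codimension at least $c(D_n)$ in $\cZ_n$, and $S_n\cap\cZ_m$ has codimension
at least $3$ in $\cZ_m$. Fix $x\in\cZ_m$. A very general smooth three
dimensional germ in $\cZ_m$ through $x$ meets each of the countably many
germs $S_n$ at most in $x$. Let $U$ be the punctured spectrum of its completed
local ring. Then $\cG_n|_U\cong\cG_m|_U$, so the number $e$ of Lemma
\ref{tower} does not depend on $n$. Choose $n$ with $c(D_n)>e+3$. By that
lemma $\cG_n$ is free at $x$, and hence so is $\cG_m$.
\end{proof}

Thus the cohomology of these domains, with coefficients in homogeneous bundles
from $\cZ$, contains no analog of the discrete series. It is assembled from
the Bott--Borel--Weil modules of \cite{DPW}, and the real form enters through
the multiplicity spaces $H^*(\Phi_n;\C)$. These can be made explicit.

\begin{corollary}
Suppose that $D$ is not exceptional and that the isotropy subgroups of the
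$G_{n,0}$ are compact. Then $H^*(D;\cO)$ is an exterior algebra with one
generator in each of the degrees
$$
\begin{array}{ll}
1,3,5,7,\dots&\text{if }G_0=SU(\infty,\infty),\\
1,5,9,13,\dots&\text{if }G_0=Sp(\infty;\R)\text{ or }SO^*(\infty),\\
3,7,11,15,\dots&\text{if }G_0=SO(\infty,\infty)\text{ or }Sp(\infty,\infty).
\end{array}
$$
\end{corollary}

\begin{proof}
By (\ref{loop}), $\Phi_n\simeq\Omega(G_{n,u}/K_{n,0})$, compatibly in $n$. The
homotopy groups of these symmetric spaces stabilize. The limits are $BU$,
$Sp/U$, $SO/U$, $BSO$ and $BSp$. Their complex cohomology rings are
polynomial, on generators of degrees $2,4,6,\dots$ in the first case,
$2,6,10,\dots$ in the next two, and $4,8,12,\dots$ in the last two. Passing to
the loop space gives an exterior algebra on generators one degree lower.
\end{proof}

\begin{remark}
The exceptional domains, which include the bounded symmetric domains of
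infinite rank in \cite{W2016}, have to be excluded. Suppose that a union or
intersection $F$ of members of the flag is commensurable with $V_-$. On $D$
the positive index of $F$ is a finite constant $p$. The Schubert variety
$\{\dim(F\cap V_+)>p\}$ is nonempty and of finite codimension in $\cZ$, and it
misses $D$. So the uniqueness in Theorem \ref{main}(ii) fails for every
exceptional domain. \hfill$\diamondsuit$
\end{remark}

\end{document}
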